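\documentclass[envcountsect,envcountsame,11pt,letterpaper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\lo}{\mathrm{inf}}
\newcommand{\hi}{\mathrm{sup}}
\newcommand{\sqz}{\mathrm{sq}}
\title{Wheeler functions can be recognized in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A deterministic automaton is \emph{Wheeler} if the co-lexicographic order of the
strings reaching its states sorts the states totally. D'Agostino and Paradiso
[arXiv 2026] extended this notion to subsequential transducers, by also requiring
that the output be piecewise monotone at every state. They proved a Myhill--Nerode
theorem for the resulting \emph{Wheeler functions}, and they left open the
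decidability and complexity questions about this class, including the cost of
minimization. The main obstacle is that monotonicity depends on the first mismatch
between two outputs that may be produced at different speeds, as in Post's
correspondence problem. We show that, for each state and each difference in length,
only one pending string has to be remembered. We obtain the following results.
\begin{enumerate}
\item Given a subsequential transducer, one can decide in polynomial time whether
it is Wheeler, and also whether \emph{some} equivalent transducer is Wheeler, even
though the smallest such transducer may be exponentially larger.
\item If the function is Wheeler, a Wheeler transducer with the minimum number $m$
of states can be built in $O(m^2|\Sigma|)$ time after polynomial preprocessing,
where $\Sigma$ is the input alphabet.
\item One can decide in polynomial time whether an \emph{arbitrary} rational
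relation is contained in the lexicographic or co-lexicographic order. In
particular, monotonicity of rational functions is decidable in polynomial time.
\end{enumerate}
\end{abstract}

\section{Introduction}

Sorting is the basic tool behind most indexes for strings. Gagie et
al.~\cite{gagie} introduced Wheeler graphs as the labeled graphs whose nodes can be
sorted like the prefixes of a text, and Alanko et al.~\cite{alanko20,alanko21}
studied the regular languages that such graphs recognize. In this paper we consider
the corresponding class of string-to-string functions.

\paragraph*{\textbf{Wheeler function recognition}} Let $\Sigma$ and $\Gamma$ be
ordered alphabets. Given a subsequential transducer computing a partial function
$f:\Sigma^*\to\Gamma^*$, decide whether $f$ is computed by some Wheeler transducer.

\paragraph*{}
Wheeler transducers were defined by D'Agostino and Paradiso \cite{dp}. The
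underlying automaton must be Wheeler. Moreover, the strings reaching each state
must split into finitely many intervals, on each of which the output is a monotone
function of the input. It is shown in \cite{dp} that Wheeler functions are closed
under composition, that they preserve Wheeler languages under inverse image, and
that they are characterized by a refinement of Choffrut's syntactic congruence.
This characterization is not effective, because it asks whether an infinite ordered
set has a finite partition of a certain kind. The paper leaves its decidability and
complexity questions open, among them the complexity of minimization.

For automata without output the picture is well understood. Recognizing Wheeler
graphs is NP-complete \cite{gibney}, but the co-lexicographic order of the states
of a deterministic automaton can be computed in polynomial time, for instance by
propagating violations through the graph of pairs of states \cite{cotumaccio}.
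Whether the \emph{language} of a deterministic automaton is Wheeler can also be
decided in polynomial time, by inspecting the cycles of that graph
\cite{alanko21,becker23}. The minimum Wheeler automaton can be exponentially larger
than the minimum automaton \cite{alanko20}, and its construction is studied in
\cite{becker26}.

Outputs raise a different difficulty. To compare the outputs of two runs, one has
to remember the string by which one run is ahead of the other. When testing
\emph{equality} of outputs this is harmless, because a pair of states that admits
two different pending strings already yields a counterexample \cite{squaring}. When
testing an \emph{inequality}, a pair of states may admit infinitely many pending
strings, and exponentially many of each length, although no counterexample exists.
The closely related question of whether the two outputs are always different is
undecidable, because it contains Post's correspondence problem.

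\section{Our contribution}

We solve the recognition problem in polynomial time
(Theorem~\ref{thm:main}). The proof has two independent parts.

First, we remove the word ``piecewise''. To every node that lies on a cycle of a
deterministic graph we attach one or two regular sets of strings, which we call its
\emph{zones}. We show that a function is Wheeler if and only if its minimal
transducer satisfies two conditions:
\begin{enumerate}
\item no zone of a pair of distinct states contains strings reaching both states;
\item the output is monotone on the strings that reach a state and lie in one of
its zones.
\end{enumerate}
The first condition is a form of the known criterion for Wheeler languages
\cite{alanko21,becker23}. The second one reduces piecewise monotonicity to at most
two monotonicity tests per state, no matter how many pieces are needed.

Second, we show how to test monotonicity. More generally, we decide whether all
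pairs accepted by a nondeterministic two-tape automaton are in lexicographic order
(Theorem~\ref{thm:order}). Suppose that the first tape is ahead by a string $x$. We
compare $x$ with the infimum of the strings that the second tape can still produce.
Unless $x$ is a prefix of this infimum, the comparison tells us at once whether the
order can be violated. If $x$ is a prefix, then $x$ is determined by its length. The
infimum is eventually periodic, so what remains is a reachability problem with one
counter. We are not aware of an earlier decision procedure for this inclusion
problem.

Several ingredients come from earlier work. Pending strings are standard in the
theory of transducers \cite{squaring}. Infimum and supremum strings, and their
eventual periodicity, have been used for sorting and indexing automata
\cite{conte,kim}. Our bound on the counter uses the classical cutting argument for
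one-counter automata (see \cite{valiant}).

We also show that one can decide in polynomial time whether a given transducer is
itself Wheeler (Theorem~\ref{thm:given}), and that a minimum Wheeler transducer can
be built in time polynomial in the sizes of the input and the output
(Theorem~\ref{thm:min}). We have not tried to optimize the degrees of the
polynomials.

\section{Notation}

All alphabets are finite and totally ordered, and $\epsilon$ is the empty string.
We write $<$ for the lexicographic order, in which a proper prefix is smaller. We
write $\prec$ for the co-lexicographic order, in which strings are compared from
right to left and a proper suffix is smaller. The order $\prec$ also applies to
left-infinite strings. For finite or left-infinite $\alpha,\beta$ and finite
$\gamma$ we have:
\begin{equation}\label{eq:cancel}
\alpha\prec\beta\iff\alpha\gamma\prec\beta\gamma .
\end{equation}
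We denote by $\pre_k$ and $\suf_k$ the prefix and the suffix of length $k$. If
$u\neq\epsilon$, then ${}^\omega u$ is the left-infinite string $\cdots uuu$.

Let $X\subseteq\Sigma^*$. A set $C\subseteq X$ is \emph{convex in $X$} if it
contains every element of $X$ that lies between two elements of $C$ in the order
$\prec$. Let $h:X\to\Gamma^*$. A pair $\alpha\prec\beta$ in $X$ is an \emph{ascent}
if $h(\alpha)\prec h(\beta)$, and a \emph{descent} if $h(\beta)\prec h(\alpha)$.
The function $h$ is \emph{monotone} on a set if the set contains no ascent or
contains no descent. It is \emph{piecewise monotone} on $X$ if $X$ has a finite
partition into sets that are convex in $X$ and on which $h$ is monotone.

A \emph{(subsequential) transducer} is a tuple $T=(Q,s,\delta,F,\iota,\omega,t)$.
Here $(Q,s,\delta,F)$ is a deterministic finite automaton over $\Sigma$ with a
partial transition function, $\iota\in\Gamma^*$ is the initial output,
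$\omega(q,a)\in\Gamma^*$ is the output of the transition from $q$ labeled $a$, and
$t:F\to\Gamma^*$ is the terminal output. We extend $\delta$ and $\omega$ to strings.
Every state is assumed to lie on a path from $s$ to $F$. The size of $T$ includes
the lengths of its outputs. We define:
\[
I_q=\{\alpha\in\Sigma^*\mid\delta(s,\alpha)=q\},\qquad
P=\bigcup_{q\in Q}I_q,\qquad
g(\alpha)=\iota\,\omega(s,\alpha)\quad(\alpha\in P).
\]
The transducer computes the function $f(\alpha)=g(\alpha)\,t(\delta(s,\alpha))$,
which is defined when $\delta(s,\alpha)\in F$. Thus $P$ is the set of prefixes of
the domain of $f$. If $\alpha,\beta\in I_q$ and $\alpha\gamma\in P$, then reading
$\gamma$ appends the same string to $g(\alpha)$ and $g(\beta)$. By
\eqref{eq:cancel}, in this case:
\begin{equation}\label{eq:transfer}
(\alpha,\beta)\text{ is an ascent (a descent) of }g\iff
(\alpha\gamma,\beta\gamma)\text{ is an ascent (a descent) of }g .
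\end{equation}

For $\alpha\in P$, let $\hat f(\alpha)$ be the longest common prefix of all defined
values $f(\alpha\gamma)$. We use the following classical result \cite{choffrut03}.
From $T$ one can compute in polynomial time the \emph{minimal transducer} $T_f$ of
$f$. In $T_f$ we have $g=\hat f$, and two strings $\alpha,\beta\in P$ reach the same
state if and only if the partial functions
$\gamma\mapsto\hat f(\alpha)^{-1}f(\alpha\gamma)$ and
$\gamma\mapsto\hat f(\beta)^{-1}f(\beta\gamma)$ are equal.

A \emph{two-tape automaton} is a finite directed graph with an initial node and a
set of final nodes, in which each edge is labeled $(a,\epsilon)$, $(\epsilon,a)$ or
$(\epsilon,\epsilon)$, where $a$ is a letter. It accepts the pairs of strings that
label a walk from the initial node to a final node. The relations accepted in this
way are the \emph{rational relations}. The following standard operations take
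polynomial time \cite{berstel}: reversing both strings, exchanging the tapes,
composing two relations, and restricting a tape to the language of a
nondeterministic automaton.

\section{Definitions and first results}

\begin{definition}[\cite{dp}]
A transducer is \emph{Wheeler} if it satisfies the following two axioms:
\begin{enumerate}
\item (Axiom 1) For all distinct $p,q\in Q$, either every string of $I_p$ is
co-lexicographically smaller than every string of $I_q$, or vice versa.
\item (Axiom 2) For every $q\in Q$, the function $g$ is piecewise monotone on $I_q$.
\end{enumerate}
A \emph{Wheeler function} is a function computed by some Wheeler transducer.
\end{definition}

\begin{remark}
The transducers of \cite{dp} have no initial output. This does not change the class
of Wheeler functions. To remove $\iota$, add a new initial state that is reached
only by $\epsilon$, give it the transitions and the terminal output of $s$, and
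prepend $\iota$ to these outputs. Since $\epsilon$ is the smallest string, both
axioms are preserved. The number of states grows by at most one.
\end{remark}

\begin{definition}
A \emph{block} of a transducer is a maximal nonempty set that is convex in $P$ and
is contained in some $I_q$.
\end{definition}

The blocks partition $P$. They are also compatible with the transitions: if $B$ is
a block and $Ba$ meets $P$, then $Ba$ is contained in a block. Indeed, let
$\alpha\prec\beta$ be in $B\subseteq I_q$. A string of $P$ between $\alpha a$ and
$\beta a$ has the form $\zeta a$, with $\zeta\in P$ between $\alpha$ and $\beta$.
Hence $\zeta\in I_q$ and $\zeta a\in I_{\delta(q,a)}$.

Consequently, if $T$ has finitely many blocks, they are the states of a transducer
$T^\circ$, in which a block $B\subseteq I_q$ inherits its outputs and its finality
from $q$. The strings reaching $B$ in $T^\circ$ are exactly those of $B$. So
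$T^\circ$ satisfies Axiom 1, and it has the same functions $g$ and $f$ as $T$.

The next lemma restates the Myhill--Nerode theorem of \cite{dp} in the form that we
need. We include the short proof.

\begin{lemma}\label{lem:mn}
Let $f$ be computed by a transducer. Then $f$ is Wheeler if and only if $T_f$ has
finitely many blocks and $\hat f$ is piecewise monotone on $P$. In this case
$T_f^\circ$ is a Wheeler transducer for $f$ with the minimum number of states.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $T$ be a Wheeler transducer for $f$, and let $q$ be a state of
$T$. Let $y_q$ be the longest common prefix of the strings
$\omega(q,\gamma)\,t(\delta(q,\gamma))$ with $\delta(q,\gamma)\in F$. For
$\alpha\in I_q$ we have $\hat f(\alpha)=g(\alpha)y_q$, and the function
$\gamma\mapsto\hat f(\alpha)^{-1}f(\alpha\gamma)$ depends only on $q$. So all
strings of $I_q$ reach the same state of $T_f$. By Axiom 1 the set $I_q$ is convex
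in $P$, hence it lies in one block of $T_f$. It follows that $T_f$ has at most as
many blocks as $T$ has states. By Axiom 2 and \eqref{eq:cancel}, the function
$\hat f$ is piecewise monotone on each $I_q$, and therefore on $P$.

$(\Leftarrow)$ The transducer $T_f^\circ$ satisfies Axiom 1. It satisfies Axiom 2
because piecewise monotonicity passes to subsets. Its number of states is minimum
by the first part. \qed
\end{proof}

\begin{remark}\label{rem:exp}
A polynomial algorithm cannot build $T_f^\circ$. As in \cite{alanko20}, consider the
strings $c\alpha c$ and $d\alpha d$ with $\alpha\in\{a,b\}^k$, and let $f$ map all
of them to $\epsilon$. This function is Wheeler because its domain is finite, and
$T_f$ has $2k+4$ states. In co-lexicographic order, the strings $c\alpha$ and
$d\alpha$ alternate between two states. So there are at least $2^{k+1}$ blocks.
\end{remark}

Both conditions of Lemma~\ref{lem:mn} ask for a finite convex partition. We now show
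that, when such a partition does not exist, the failure occurs on one side of a
single left-infinite string. For a left-infinite string $\xi$, for
$*\in\{\prec,\succ\}$ and for $k\ge0$, define:
\[
S(\xi,*)=\{\alpha\in\Sigma^*\mid\alpha*\xi\},\qquad
N_k(\xi,*)=\{\alpha\in P\cap S(\xi,*)\mid\alpha\text{ ends with }\suf_k(\xi)\}.
\]
The sets $N_k(\xi,*)$ are convex in $P$, and they decrease as $k$ grows.

\begin{lemma}\label{lem:limit}
Let $\mathcal H$ be a family of subsets of $P$ that contains all singletons and is
closed under taking subsets. Then $P$ has a finite partition into convex members of
$\mathcal H$ if and only if for all $\xi$ and $*$ there is a $k$ with
$N_k(\xi,*)\in\mathcal H$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Assume that $*$ is $\prec$; the other case is symmetric. If no
string of $P$ is smaller than $\xi$, then $N_0(\xi,\prec)$ is empty and belongs to
$\mathcal H$. Otherwise, let $C$ be the last member of the partition that contains
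some $\alpha\prec\xi$, and let $k>|\alpha|$. Every $\beta\in N_k(\xi,\prec)$
satisfies $\alpha\prec\beta\prec\xi$, so $\beta\in C$ by the choice of $C$. Hence
$N_k(\xi,\prec)\in\mathcal H$.

$(\Leftarrow)$ Let $P_\gamma$ be the set of strings of $P$ that end with $\gamma$.
Call $\gamma$ \emph{bad} if $P_\gamma$ has no finite partition into convex members
of $\mathcal H$. The set $P_\gamma$ is the disjoint union of the convex sets
$P\cap\{\gamma\}$ and $P_{a\gamma}$, for $a\in\Sigma$. So, if $\gamma$ is bad, some
$a\gamma$ is bad. Suppose that $\epsilon$ is bad. Then there is a left-infinite
$\xi$ all of whose finite suffixes are bad. But $P_{\suf_k(\xi)}$ is the disjoint
union of $N_k(\xi,\prec)$ and $N_k(\xi,\succ)$, and both sets belong to
$\mathcal H$ for large $k$. This is a contradiction. \qed
\end{proof}

\section{Zones}

Lemma~\ref{lem:limit} involves uncountably many strings $\xi$. In this section we
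replace them with polynomially many tests.

Let $G$ be a finite graph with edges labeled by $\Sigma$, in which the edges leaving
each node have distinct labels. A \emph{loop} at a node $v$ is the label of a closed
walk from $v$ to $v$. The node $v$ is \emph{cyclic} if it has a nonempty loop. We
say that the strongly connected component of a cyclic node $v$ is \emph{simple} if
each of its nodes has exactly one outgoing edge that stays in the component.
Otherwise the component is \emph{branching}. A simple component is a single cycle,
so in that case all loops at $v$ are powers of the shortest nonempty one, which we
denote by $u_v$.

\begin{definition}
Let $v$ be a cyclic node. If its component is simple, the \emph{zones} of $v$ are
$S({}^\omega u_v,\prec)$ and $S({}^\omega u_v,\succ)$. If its component is
branching, the only zone of $v$ is $\Sigma^*$. A node that is not cyclic has no
zones.
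\end{definition}

\begin{remark}\label{rem:zones}
Nondeterministic automata for all zones can be built in polynomial time. Indeed, a
string can be compared with ${}^\omega u_v$ by reading it from right to left with
$|u_v|+2$ states, and $|u_v|$ is at most the number of nodes of $G$.
\end{remark}

\begin{lemma}\label{lem:zones}
The following hold.
\begin{enumerate}
\item Let $Z$ be a zone of $v$. There are $\xi$, $*$ and loops
$\gamma_0,\gamma_1,\dots$ at $v$ such that every string of $Z\gamma_k$ belongs to
$S(\xi,*)$ and ends with $\suf_k(\xi)$.
\item Let $\cdots\to v_2\to v_1\to v_0$ be a left-infinite walk, and let $\xi_j$ be
the label of the part that ends at $v_j$. There is a $j$ such that each of
$S(\xi_j,\prec)$ and $S(\xi_j,\succ)$ is contained in a zone of $v_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item If the component of $v$ is simple, then $Z=S({}^\omega u_v,*)$ for some $*$.
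Take $\xi={}^\omega u_v$ and $\gamma_k=u_v^k$, and apply \eqref{eq:cancel}. If the
component is branching, there are loops $u_1=xay$ and $u_2=xbz$ at $v$, where $a$
and $b$ are distinct letters. Then $w_1=u_1u_2$ and $w_2=u_2u_1$ are distinct loops
of equal length. Take $\xi={}^\omega w_2$ and $\gamma_k=w_1w_2^k$, and choose $*$ so
that $w_1*w_2$. Every string ending with $\gamma_k$ compares with $\xi$ as $w_1$
compares with $w_2$.
\item Choose $j$ so that the node $v=v_j$ occurs infinitely often in the walk. Then
$v$ is cyclic, and $\xi_j$ is an infinite concatenation of nonempty loops at $v$. If
the component of $v$ is simple, this gives $\xi_j={}^\omega u_v$. If it is
branching, the zone of $v$ is $\Sigma^*$. \qed
\end{enumerate}
\end{proof}

We apply Lemma~\ref{lem:zones} to two graphs associated with a transducer. The zones
of a \emph{state} are taken in the underlying automaton. The zones of a \emph{pair}
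are taken in the pair graph, whose nodes are the ordered pairs of distinct states.
This graph has an edge labeled $a$ from $(p,q)$ to $(\delta(p,a),\delta(q,a))$
whenever these two states are defined and distinct.

The first application is essentially the criterion of \cite{alanko21,becker23}. We
prove it here because the automaton underlying $T_f$ need not be minimal as an
automaton.

\begin{lemma}\label{lem:blocks}
A transducer has finitely many blocks if and only if, for all distinct states $p$
and $q$, no zone of $(p,q)$ meets both $I_p$ and $I_q$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ consist of the sets contained in some $I_q$. By
Lemma~\ref{lem:limit}, there are infinitely many blocks if and only if there are
$\xi$ and $*$ such that every $N_k(\xi,*)$ contains two strings reaching distinct
states.

$(\Rightarrow)$ Suppose that a zone of $(p,q)$ contains $\alpha\in I_p$ and
$\beta\in I_q$. Take $\xi$, $*$ and $\gamma_k$ from point 1 of
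Lemma~\ref{lem:zones}. For every $k$, the strings $\alpha\gamma_k\in I_p$ and
$\beta\gamma_k\in I_q$ belong to $N_k(\xi,*)$. Hence there are infinitely many
blocks.

$(\Leftarrow)$ Suppose that for every $k$ there are
$\alpha_k,\beta_k\in N_k(\xi,*)$ reaching distinct states. For $j\le k$, let
$\pi_k(j)$ be the pair of states reached by $\alpha_k$ and $\beta_k$ without their
last $j$ letters. By determinism these two states are distinct, and
$\pi_k(k)\to\dots\to\pi_k(0)$ is a walk in the pair graph with label $\suf_k(\xi)$.
By K\"onig's lemma there is a left-infinite walk $\cdots\to\pi(1)\to\pi(0)$ with
label $\xi$ such that, for every $j$, some $\pi_k$ with $k\ge j$ agrees with $\pi$
on $0,\dots,j$.

Take $j$ from point 2 of Lemma~\ref{lem:zones}, take such a $k$, and write
$\pi(j)=(p,q)$. Deleting the last $j$ letters of $\alpha_k$ and $\beta_k$ gives a
string of $I_p$ and a string of $I_q$. By \eqref{eq:cancel} both belong to
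$S(\xi_j,*)$, so they belong to the same zone of $(p,q)$. \qed
\end{proof}

The second application reduces piecewise monotonicity to monotonicity.

\begin{lemma}\label{lem:pm}
Let $T$ be a transducer with finitely many blocks. Then $g$ is piecewise monotone on
$P$ if and only if $g$ is monotone on $I_q\cap Z$ for every state $q$ and every zone
$Z$ of $q$.
\end{lemma}

\begin{proof}
Call a set \emph{mixed} if it contains both an ascent and a descent of $g$. By
Lemma~\ref{lem:limit}, the function $g$ fails to be piecewise monotone on $P$ if and
only if there are $\xi$ and $*$ such that every $N_k(\xi,*)$ is mixed.

$(\Rightarrow)$ Suppose that $I_q\cap Z$ is mixed. Take $\xi$, $*$ and $\gamma_k$
from point 1 of Lemma~\ref{lem:zones}. For every $k$, the set
$(I_q\cap Z)\gamma_k$ is contained in $N_k(\xi,*)$, and it is mixed by
\eqref{eq:transfer}. So $g$ is not piecewise monotone.

$(\Leftarrow)$ Suppose that every $N_k(\xi,*)$ is mixed. We must find a state $q$
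and a zone $Z$ of $q$ such that $I_q\cap Z$ is mixed. Let $\xi_j$ be $\xi$ without
its last $j$ letters. Since $P$ is closed under prefixes, \eqref{eq:cancel} gives:
\begin{equation}\label{eq:strip}
N_{k+j}(\xi,*)\subseteq N_k(\xi_j,*)\,\suf_j(\xi).
\end{equation}
In particular, no set $N_k(\xi_j,*)$ is empty. There are finitely many blocks, so by
Lemma~\ref{lem:limit} for every $j$ there is a state $q_j$ such that
$N_k(\xi_j,*)\subseteq I_{q_j}$ for all large $k$.

We claim that $\cdots\to q_1\to q_0$ is a walk with label $\xi$. Indeed, fix $j$ and
take a string of $N_k(\xi,*)$ with $k$ large. By \eqref{eq:strip}, this string
reaches $q_{j+1}$ without its last $j+1$ letters, and it reaches $q_j$ without its
last $j$ letters. So there is a transition from $q_{j+1}$ to $q_j$ labeled by the
last letter of $\xi_j$.

By point 2 of Lemma~\ref{lem:zones}, for some $j$ the set $S(\xi_j,*)$ is contained
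in a zone $Z$ of $q_j$. Choose $k$ with $N_k(\xi_j,*)\subseteq I_{q_j}$. By
\eqref{eq:strip}, the mixed set $N_{k+j}(\xi,*)$ is contained in
$(I_{q_j}\cap Z)\,\suf_j(\xi)$. By \eqref{eq:transfer}, the set $I_{q_j}\cap Z$ is
mixed. \qed
\end{proof}

\begin{remark}
Both kinds of zones are needed. Let $a\prec b\prec c$, and consider the function
$\alpha\mapsto 0^{|\alpha|}$. On the domain $ab^*\cup cb^*$, all nonempty prefixes
reach one state $q$ of the minimal transducer, and $u_q=b$. They are ordered as
$a\prec ab\prec abb\prec\dots\prec cbb\prec cb\prec c$. The output increases on one
zone and decreases on the other. The function is Wheeler, although it is not
monotone on $I_q$. On the domain $\{a,b\}^*$ there is a single state, whose
component is branching. Since $a\prec aa\prec b$ gives an ascent and a descent, the
function is not Wheeler.
\end{remark}

\section{Comparing the two tapes of an automaton}

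It remains to test monotonicity. In this section we solve a more general problem:
given a two-tape automaton over $\Gamma$ accepting a relation $R$, decide whether
some $(x,y)\in R$ satisfies $x>y$. We work with the lexicographic order, and we
reverse the strings at the end.

We may assume that $R\ne\emptyset$ and that every node lies on a walk from the
initial node $v_0$ to a final node. Let $n$ be the number of nodes, and let
$R_v\neq\emptyset$ be the relation accepted from the node $v$. Let $\#$ be a new
letter, smaller than all others. For finite strings we have $x<y$ if and only if
$x\#^\omega<y\#^\omega$.

\begin{definition}
For a node $v$, let $\hi_v$ and $\lo_v$ be the right-infinite strings such that, for
every $k$:
\[
\pre_k(\hi_v)=\max_{(x,y)\in R_v}\pre_k(x\#^\omega),\qquad
\pre_k(\lo_v)=\min_{(x,y)\in R_v}\pre_k(y\#^\omega).
\]
\end{definition}

\begin{remark}\label{rem:compute}
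These prefixes can be computed letter by letter, in time polynomial in $k$ and in
the size of the automaton. For $\lo_v$, maintain the set of nodes reached from $v$
by the walks whose second label is the current prefix. If the set contains a final
node, all further letters are $\#$. Otherwise, the next letter is the smallest one
that an edge leaving a node of the set writes on the second tape. For $\hi_v$, use
the first tape and take the largest available letter, or $\#$ if there is none.
\end{remark}

Let $\sigma$ be the operation that deletes the first letter of a right-infinite
string.

\begin{lemma}\label{lem:periodic}
Let $\mathcal F$ be the family of all strings $\lo_v$, or the family of all strings
$\hi_v$. Then:
\begin{enumerate}
\item $\mathcal F$ is closed under $\sigma$.
\item Distinct members of $\mathcal F$ differ within their first $n$ letters.
\item If $\mu\in\mathcal F$, then every letter of $\mu$ occurs in $\pre_n(\mu)$, and
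$\sigma^n\mu$ is periodic. Its least period $\per(\mu)$ is at most $n$, and
$\per(\sigma\mu)=\per(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item If $\lo_v$ starts with $\#$, then $\lo_v=\#^\omega=\sigma\,\lo_v$. Suppose
that it starts with $b\in\Gamma$. Let $W$ be the set of nodes reached from $v$ by a
walk whose second label is $b$. The second components of $R_v$ that start with $b$
are exactly the strings $by$, where $y$ is a second component of $R_w$ for some
$w\in W$. Hence $\sigma\,\lo_v=\min_{w\in W}\lo_w$. The argument for $\hi_v$ is the
same, with the first tape and a maximum.
\item Write $\mu\equiv_k\nu$ if $\pre_k(\mu)=\pre_k(\nu)$. If $\equiv_k$ and
$\equiv_{k+1}$ coincide on $\mathcal F$, then by point 1 so do $\equiv_{k+1}$ and
$\equiv_{k+2}$. So the number of classes grows strictly until the relation becomes
equality. Since $|\mathcal F|\le n$, the relation $\equiv_n$ is equality.
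\item By point 1 we have $\sigma^i\mu=\sigma^j\mu$ for some $0\le i<j\le n$, and all
the claims follow. \qed
\end{enumerate}
\end{proof}

A \emph{configuration} is a triple $(v,x,y)$, where $v$ is a node and
$x,y\in\Gamma^*$ have no common nonempty prefix. It is \emph{violating} if $xx'>yy'$
for some $(x',y')\in R_v$. We want to know whether $(v_0,\epsilon,\epsilon)$ is
violating. The \emph{successor} of $(v,x,y)$ along an edge from $v$ to $w$ with
label $(x',y')$ is obtained from $(w,xx',yy')$ by deleting the longest common prefix
of the two strings. If a successor of a configuration is violating, so is the
configuration.

\begin{definition}
A configuration is \emph{tight} if it has the form $(v,\pre_d(\lo_v),\epsilon)$ or
the form $(v,\epsilon,\pre_d(\hi_v))$, with $d\ge0$. We denote these configurations
by $\langle v,d\rangle$ and $\langle v,-d\rangle$, respectively, and we call the
integer the \emph{level}.
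\end{definition}

Since configurations do not contain $\#$, the configuration $\langle v,d\rangle$
need not exist for every $d$. The next lemma shows that tight configurations are the
only ones that have to be explored.

\begin{lemma}\label{lem:nontight}
Let $(v,x,y)$ be a configuration that is not tight.
\begin{enumerate}
\item If $x\ne\epsilon$ and $y\neq\epsilon$, it is violating if and only if the first
letter of $x$ is larger than the first letter of $y$.
\item If $y=\epsilon$, it is violating if and only if $x>\pre_{|x|}(\lo_v)$.
\item If $x=\epsilon$, it is violating if and only if $y<\pre_{|y|}(\hi_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point 1 holds because the two first letters differ and $R_v\ne\emptyset$.

For point 2, let $z=\pre_{|x|}(\lo_v)$. We have $x\ne z$ because the configuration
is not tight. If $x>z$, choose $(x',y')\in R_v$ such that $y'\#^\omega$ starts with
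$z$; then $xx'>y'$. If $x<z$, then every $(x',y')\in R_v$ satisfies
$x<z\le\pre_{|x|}(y'\#^\omega)$, so $xx'<y'$.

For point 3, let $z=\pre_{|y|}(\hi_v)$, so that $y\neq z$. If $y<z$, choose
$(x',y')\in R_v$ such that $x'\#^\omega$ starts with $z$; then $x'>yy'$. If $y>z$,
then every $(x',y')\in R_v$ satisfies $\pre_{|y|}(x'\#^\omega)\le z<y$, so
$x'<yy'$. \qed
\end{proof}

Let $\mathcal G$ be the (possibly infinite) graph whose nodes are the tight
configurations, with an edge from each of them to each of its tight successors. The
level of a tight configuration $(v,x,y)$ is $|x|-|y|$. Hence the labels
$(a,\epsilon)$, $(\epsilon,a)$ and $(\epsilon,\epsilon)$ change the level by $+1$,
$-1$ and $0$, respectively. We call $\langle v,d\rangle$ a \emph{target} if $v$ is
final and $d>0$, or if it has a successor that is violating and not tight.

\begin{lemma}\label{lem:reach}
Some $(x,y)\in R$ satisfies $x>y$ if and only if a target is reachable from
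$\langle v_0,0\rangle$ in $\mathcal G$.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ Targets are violating. So every configuration from which a target is
reachable is violating.

$(\Rightarrow)$ Start from $\langle v_0,0\rangle$ and take successors along an
accepting walk with label $(x,y)$. All the configurations obtained are violating. If
one of them is not tight, the configuration preceding the first such one is a
reachable target. Otherwise, the last configuration is $\langle v,d\rangle$ with $v$
final. Then one of $x$ and $y$ is a prefix of the other, and $x>y$ gives $d>0$. \qed
\end{proof}

We now bound the levels that have to be visited. First we show that $\mathcal G$ is
periodic away from level zero.

\begin{lemma}\label{lem:shift}
Let $d,d'>n$ with $d\equiv d'\pmod{\per(\lo_v)}$, and assume that
$\langle v,d\rangle$ exists. Then:
\begin{enumerate}
\item $\langle v,d'\rangle$ exists, and it is a target if and only if
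$\langle v,d\rangle$ is a target.
\item If the successor of $\langle v,d\rangle$ along an edge from $v$ to $w$ is
tight, then so is the successor of $\langle v,d'\rangle$ along that edge, and
$\per(\lo_w)=\per(\lo_v)$.
\end{enumerate}
The same holds for the levels $-d$ and $-d'$, with $\hi$ in place of $\lo$.
\end{lemma}

\begin{proof}
Let $\mu=\lo_v$. The letter $\#$ does not occur in $\pre_d(\mu)$, so by
Lemma~\ref{lem:periodic} it does not occur in $\mu$. Hence $\langle v,d'\rangle$
exists.

Fix an edge from $v$ to $w$, and let $\nu=\lo_w$. There are three possible outcomes
for the successor of $\langle v,d\rangle$: it is tight, it is violating and not
tight, or it is neither. We show that the outcome is the same for $d$ and $d'$,
using Lemmas~\ref{lem:periodic} and~\ref{lem:nontight}.
\begin{itemize}
\item \emph{Label $(\epsilon,\epsilon)$.} The outcome is given by comparing
$\pre_d(\mu)$ with $\pre_d(\nu)$. Since $d\ge n$, this is the same as comparing
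$\mu$ with $\nu$.
\item \emph{Label $(a,\epsilon)$.} The outcome is given by comparing $\pre_d(\mu)a$
with $\pre_{d+1}(\nu)$. If $\mu\neq\nu$, this is the same as comparing $\mu$ with
$\nu$. If $\mu=\nu$, it is the same as comparing $a$ with the letter of $\mu$ in
position $d+1$. This letter depends only on $d\bmod\per(\mu)$.
\item \emph{Label $(\epsilon,a)$.} If $a$ is not the first letter of $\mu$, the
successor is not tight, and the outcome depends only on these two letters.
Otherwise, the outcome is given by comparing $\pre_{d-1}(\sigma\mu)$ with
$\pre_{d-1}(\nu)$. Since $d-1\ge n$, this is the same as comparing $\sigma\mu$ with
$\nu$.
\end{itemize}
In all cases, a tight successor requires $\nu=\mu$ or $\nu=\sigma\mu$, so
$\per(\nu)=\per(\mu)$. Both points follow. For negative levels, exchange the roles
of the two tapes, and use point 3 of Lemma~\ref{lem:nontight} in place of
point 2. \qed
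\end{proof}

\begin{lemma}\label{lem:height}
Let $H=n^3+n^2+n$. A shortest path in $\mathcal G$ from $\langle v_0,0\rangle$ to
the set of targets only visits levels between $-H$ and $H$.
\end{lemma}

\begin{proof}
Let $c_0,\dots,c_L$ be such a path. Suppose that some $c_r$ has level $h>H$; the case
$h<-H$ is symmetric. For every $\ell$ with $n<\ell\le h$, let $i_\ell$ be the last
index $i\le r$ at which the level is $\ell$. Let $j_\ell$ be the first index
$j\ge r$ at which the level is $\ell$. If there is no such $j$, call $\ell$
\emph{open} and let $j_\ell=L$. Each step changes the level by at most one. Hence
$i_\ell$ exists, and all levels from index $i_\ell$ to index $j_\ell$ are at least
$\ell$. By Lemma~\ref{lem:shift}, the number $\per(\lo_v)$ has the same value
$p\le n$ for all nodes $v$ visited from index $i_{n+1}$ to index $j_{n+1}$.

Assign to $\ell$ a triple consisting of the node at index $i_\ell$, the node at
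index $j_\ell$ (or the symbol $\bot$ if $\ell$ is open), and the residue
$\ell\bmod p$. There are at most $n(n+1)n<h-n$ triples. So two levels $\ell<\ell'$
have the same triple.

Subtract $\ell'-\ell$ from all levels of the subpath
$c_{i_{\ell'}},\dots,c_{j_{\ell'}}$. The new levels are at least $\ell>n$, and
$\ell'-\ell$ is a multiple of $p$. By Lemma~\ref{lem:shift} we obtain a path of
$\mathcal G$, and this path starts at $c_{i_\ell}$. If the two levels are open, it
ends at a target, again by Lemma~\ref{lem:shift}. Otherwise it ends at $c_{j_\ell}$.
In both cases we can substitute it for $c_{i_\ell},\dots,c_{j_\ell}$. Since
$i_\ell<i_{\ell'}$ and $j_{\ell'}\le j_\ell$, we obtain a shorter path to a target,
a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:order}
Given a two-tape automaton accepting a relation $R$, one can decide in polynomial
time whether $x\le y$ for all $(x,y)\in R$. The same holds for the co-lexicographic
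order.
\end{theorem}

\begin{proof}
Compute the first $H+1$ letters of all strings $\lo_v$ and $\hi_v$
(Remark~\ref{rem:compute}). Build the part of $\mathcal G$ between the levels $-H$
and $H$, which has $O(n^4)$ nodes, and mark its targets by means of
Lemma~\ref{lem:nontight}. By Lemmas~\ref{lem:reach} and~\ref{lem:height}, the answer
is positive if and only if no target is reachable from $\langle v_0,0\rangle$ in
this graph. For the co-lexicographic order, first reverse the relation. \qed
\end{proof}

\begin{corollary}\label{cor:monotone}
Given a two-tape automaton accepting the graph of a partial function $h$, one can
decide in polynomial time whether $h$ is monotone on its domain.
\end{corollary}

\begin{proof}
The order $\prec$ on $\Sigma^*$ consists of the pairs $(\gamma,\beta b\gamma)$ and
the pairs $(\alpha a\gamma,\beta b\gamma)$ with $a\prec b$, where $a,b\in\Sigma$ and
$\alpha,\beta,\gamma\in\Sigma^*$. So it is accepted by a two-tape automaton of size
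$O(|\Sigma|^2)$. With two compositions we obtain a two-tape automaton for:
\[
R=\{(h(\alpha),h(\beta))\mid\alpha\prec\beta\text{ in the domain of }h\}.
\]
The function has no descent if and only if $x\preceq y$ for all $(x,y)\in R$. It has
no ascent if and only if the same holds after exchanging the tapes. Both conditions
can be tested by Theorem~\ref{thm:order}. \qed
\end{proof}

\section{Recognizing and minimizing Wheeler functions}

We now combine the two previous sections to obtain our main theorem.

\begin{theorem}\label{thm:main}
Let $f$ be computed by a transducer $T$. Then $f$ is Wheeler if and only if $T_f$
satisfies the following two conditions:
\begin{enumerate}
\item For all distinct states $p$ and $q$, no zone of $(p,q)$ meets both $I_p$ and
$I_q$.
\item For every state $q$ and every zone $Z$ of $q$, the function $\hat f$ is
monotone on $I_q\cap Z$.
\end{enumerate}
Moreover, one can decide whether $f$ is Wheeler in time polynomial in the size of
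$T$.
\end{theorem}

\begin{proof}
The characterization follows from Lemmas~\ref{lem:mn}, \ref{lem:blocks}
and~\ref{lem:pm}, because $g=\hat f$ in $T_f$.

To decide it, compute $T_f$ and automata for the zones of all its states and pairs
(Remark~\ref{rem:zones}). The first condition consists of polynomially many
emptiness tests, each for the intersection of two automata. For the second
condition, we obtain a two-tape automaton for the graph of $\hat f$ from $T_f$ by
making every state final, dropping the terminal outputs and subdividing the
transitions. Restrict its first tape to $I_q\cap Z$ and apply
Corollary~\ref{cor:monotone}. This is done at most twice for each state. \qed
\end{proof}

Lemma~\ref{lem:pm} does not require the transducer to be minimal. So we can also
check the axioms on a given machine.

\begin{theorem}\label{thm:given}
One can decide in polynomial time whether a given transducer is Wheeler.
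\end{theorem}

\begin{proof}
Axiom 1 can be tested by applying Theorem~\ref{thm:order} to the relations
$I_p\times I_q$ (or, faster, by the algorithm of \cite{cotumaccio}). Assume that it
holds. Then the sets $I_q$ are convex in $P$, so they are the blocks, and Axiom 2
says that $g$ is piecewise monotone on $P$. By Lemma~\ref{lem:pm}, this can be
tested with Corollary~\ref{cor:monotone} as in the previous proof. \qed
\end{proof}

Finally, we consider minimization. By Remark~\ref{rem:exp}, the running time must
depend on the size of the output. Once $f$ is known to be Wheeler,
Lemma~\ref{lem:mn} shows that only the blocks of $T_f$ have to be found. This is the
same task as for automata without output \cite{becker26}, and the following simple
iteration solves it.

\begin{theorem}\label{thm:min}
Let $T$ compute a Wheeler function $f$, and let $m$ be the minimum number of states
of a Wheeler transducer for $f$. After computing $T_f$ in polynomial time, one can
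build a Wheeler transducer for $f$ with $m$ states in $O(m^2|\Sigma|)$ time, with
output strings stored as pointers into $T_f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mn}, the transducer $T_f$ has $m$ blocks $B_1,\dots,B_m$, listed
in increasing order, and we must build $T_f^\circ$. Let $a_1\prec\dots\prec a_r$ be
the letters of $\Sigma$. For a sequence $X$ of states of $T_f$, let $\delta(X,a)$ be
obtained by applying $a$ to each entry and dropping the undefined results. Let
$\sqz(X)$ be obtained by replacing each maximal run of equal entries with a single
entry.

Let $Y_\ell$ list the states reached by the strings of $P$ of length at most $\ell$,
taken in co-lexicographic order, and let $X_\ell=\sqz(Y_\ell)$. Then $Y_0=s$ and
$Y_{\ell+1}=s\,\delta(Y_\ell,a_1)\cdots\delta(Y_\ell,a_r)$. Therefore $X_0=s$ and:
\begin{equation}\label{eq:iterate}
X_{\ell+1}=\sqz\bigl(s\,\delta(X_\ell,a_1)\cdots\delta(X_\ell,a_r)\bigr).
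\end{equation}

Consecutive blocks belong to distinct states. So $|X_\ell|\le m$, with equality if
and only if every block contains a string of length at most $\ell$. Equality holds
for $\ell\ge m-1$, because all $m$ states of $T_f^\circ$ are reachable. Moreover, if
$X_{\ell+1}=X_\ell$, then by \eqref{eq:iterate} the sequence is constant from $\ell$
on, and so $|X_\ell|=m$. Hence we can iterate \eqref{eq:iterate} until the sequence
no longer changes. This takes at most $m$ rounds of $O(m|\Sigma|)$ time each.

In the last round, the $i$-th entry of $X_\ell$ and of $X_{\ell+1}$ represents
$B_i$. The entry obtained by applying $a$ to the $i$-th entry of $X_\ell$, if it is
defined, is merged into some $j$-th entry of $X_{\ell+1}$. Then
$B_ia\subseteq B_j$. This gives all transitions of $T_f^\circ$. The initial state is
$B_1$, and the outputs and final states are copied from $T_f$. \qed
\end{proof}

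\section{Generalizations and applications to automata theory}

Theorem~\ref{thm:order} assumes neither determinism nor any Wheeler property, so it
has consequences for arbitrary rational relations. In this section, relations and
functions are given by two-tape automata.

\begin{corollary}\label{cor:general}
The following properties can be decided in polynomial time, both for the
lexicographic and for the co-lexicographic order.
\begin{enumerate}
\item A rational relation $R$ satisfies $x<y$ for all $(x,y)\in R$.
\item Two rational functions satisfy $h_1(\alpha)\le h_2(\alpha)$ for every $\alpha$
on which both are defined.
\item For a rational relation $O$ and a rational function $h$, we have
$h(\alpha)\le h(\beta)$ whenever $(\alpha,\beta)\in O$ and both values are defined.
\end{enumerate}
In points 2 and 3, the inequality may also be required to be strict.
\end{corollary}

\begin{proof}
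By reversal, it is enough to consider the lexicographic order. Let $\$$ be a new
letter, smaller than all letters of $\Gamma$. For $x,y\in\Gamma^*$ we have $x<y$ if
and only if $x\$\le y$. So point 1 follows from Theorem~\ref{thm:order}. For points
2 and 3, apply Theorem~\ref{thm:order} or point 1 to the relations
$\{(h_1(\alpha),h_2(\alpha))\}$ and
$\{(h(\alpha),h(\beta))\mid(\alpha,\beta)\in O\}$, which are obtained by
composition. \qed
\end{proof}

\begin{remark}
Inclusion of a rational relation in $<$ and inclusion in $>$ are thus both
decidable, whereas inclusion in their union is not. Indeed, for two morphisms $h_1$
and $h_2$, the relation $\{(h_1(\alpha),h_2(\alpha))\mid\alpha\ne\epsilon\}$ is
contained in the union exactly when the corresponding instance of Post's
correspondence problem has no solution.
\end{remark}

\begin{corollary}
It is decidable whether a rational function is Wheeler.
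\end{corollary}

\begin{proof}
One can decide whether a rational function is computed by a subsequential transducer
and, if so, construct one \cite{choffrut77}. If there is none, the function is not
Wheeler. Otherwise, apply Theorem~\ref{thm:main}. \qed
\end{proof}

\section{Conclusions and future work}

We have shown that Wheeler transducers and Wheeler functions can be recognized in
polynomial time, and that a minimum Wheeler transducer can be built in time
polynomial in the sizes of the input and the output. The main tool is a polynomial
test for the inclusion of a rational relation in the lexicographic order.

The polynomials that we obtain have high degree, partly because of the cubic bound
in Lemma~\ref{lem:height}. We do not know whether this bound is tight. D'Agostino
and Paradiso \cite{dp} also propose a hierarchy of transducers based on
co-lexicographic width, and they ask for a logical characterization of Wheeler
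functions. We have not addressed these two directions. For the first one, note that
Lemma~\ref{lem:pm} assumes finitely many blocks, which may fail when the width is
larger than one. Lastly, it would be interesting to know whether
Theorem~\ref{thm:order} extends to pushdown or two-way transducers.

\end{document}
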